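# A sharp threshold for the new ferromagnetic phases of the spin-S Blume-Capel model with competing short- and long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-$S$ Blume-Capel model with a mean-field ferromagnetic coupling $J$ and a nearest-neighbor antiferromagnetic coupling $K$. Numerical work on chains with small $S$ found that the first-order frontiers develop branches enclosing new ferromagnetic phases. We prove that at large spin this branching has a sharp threshold, $K/J=2/9$, independent of $S$. For $2/9<K/J<1/4$, all but a bounded number of the frontiers branch. For $K/J<2/9$, all but a bounded number end without branching. We locate the triple points and the ends of the frontiers up to logarithmic errors in temperature. The threshold is also found on the square lattice, and it does not exist in three or more dimensions. Finally, for large $S$ the paramagnetic frontier keeps a second-order section on both sides of the threshold.

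## I. INTRODUCTION

Interactions that act on different length scales can stabilize phases that neither would produce alone. The standard solvable example is the Nagle-Kardar model, an Ising chain with mean-field ferromagnetic and nearest-neighbor antiferromagnetic couplings [1,2]. Its $O(n)$ version has recently been analyzed, including the limit of large $n$ [3].

The Blume-Capel version has been studied for $S=1$ [4], $S=3/2$ [5], and $S=2$ and $5/2$ [6]. By numerical minimization, Rodriguez Salmon *et al.* [5,6] found that the frontier between magnetizations $j$ and $j+1$ can sprout a branch enclosing a phase of magnetization $j+\frac12$. They also found that the paramagnetic frontier becomes entirely first order, above $K/J\approx0.225$ for $S=3/2$ and above $K/J\approx0.21$ for $S=5/2$. Reference [6] proposes its two cases as representative of general integer and half-integer spins.

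Here we determine which frontiers branch at a given $K/J$, with estimates uniform in $S$ and in any lattice dimension. The method rests on the Poisson duality between discrete Gaussian models and Coulomb gases [7]. The idea that a second harmonic produces half-integer steps is known from disordered flat surfaces and adsorbed films [8,9]. The new results are the exact threshold, the location of the branches, and their proofs.

Section II introduces the model, the threshold and two auxiliary lemmas. Section III treats the ground states and low temperatures. Section IV states and proves the results on the phase diagrams.

## II. THEORETICAL BACKGROUND

### A. Hamiltonian and free energy

Take a periodic hypercubic lattice of dimension $\nu$ and even side $L$, with $N=L^\nu$ spins $s_u\in\{-S,\dots,S\}$. The Hamiltonian is

$$
\mathcal H=-\frac{J}{2N}\Big(\sum_u s_u\Big)^2+\frac K\nu\sum_{\langle uv\rangle}s_us_v+D\sum_u s_u^2 . \tag{1}
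$$

The case $\nu=1$ is the chain of Ref. [6]. We measure energies in units of $J$ and write $k=K/J$, $d=D/J$ and $t=k_BT/J$. Throughout, $0\le k<1/4$ is fixed, and

$$
\varepsilon=d+k-\tfrac12,\qquad \alpha=1+2\varepsilon,\qquad \varepsilon_0=\tfrac14-k .
$$

Let $A$ be the matrix with diagonal entries $2d$ and nearest-neighbor entries $k/\nu$. Then $A\mathbf 1=\alpha\mathbf 1$ and

$$
y\cdot Ay=(2d-2k)\sum_u y_u^2+\frac k\nu\sum_{\langle uv\rangle}(y_u+y_v)^2 . \tag{2}
$$

The spectrum of $A$ lies in $[2d-2k,\alpha]$. It is positive for $d\ge1/4$, that is, for $\varepsilon\ge-\varepsilon_0$.

The Hubbard-Stratonovich transformation gives the free energy per spin as the minimum of

$$
f(m)=\frac{m^2}{2}-\varphi(m),\qquad 
\varphi(\mu)=\lim_{L\to\infty}\frac tN\log\sum_s e^{-(s\cdot As/2-\mu\sum_u s_u)/t}. \tag{3}
$$

An *equilibrium magnetization* is a global minimizer $m\ge0$ of $f$. At such a point the convex function $\varphi$ has slope $m$, so $m\le S$.

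For $d\ge1/4$ define

$$
\psi_L(x)=-\frac tN\log\sum_s e^{-(s-x\mathbf 1)\cdot A(s-x\mathbf 1)/2t},\qquad \psi=\lim_{L\to\infty}\psi_L .
$$

Completing the square gives $\psi(x)=\alpha x^2/2-\varphi(\alpha x)$. We therefore have to minimize

$$
F(x):=f(\alpha x)=\varepsilon\alpha x^2+\psi(x). \tag{4}
$$

Let $\psi^\infty_L$ be defined like $\psi_L$, but with unbounded spins $s_u\in S+\mathbb Z$. Put $\Gamma=A^{-1}$ and $Q(n)=n\cdot\Gamma n$. Poisson summation gives

$$
e^{-N\psi_L^\infty(x)/t}=\frac{(2\pi t)^{N/2}}{\sqrt{\det A}}\,\Theta(x),\qquad
\Theta(x)=\sum_{n\in\mathbb Z^N}e^{-2\pi^2tQ(n)}\cos\Big[2\pi(x-S)\sum_u n_u\Big]. \tag{5}
$$

The analogous formula for a nonconstant center shows that a Gaussian sum is largest when it is centered at a point of the summation lattice.

### B. The threshold

Let $\kappa=k/d$, and let $\Pi$ be the transition matrix of simple random walk. Reversing the signs on one sublattice turns $\Gamma$ into

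$$
\tilde\Gamma=(2d)^{-1}\sum_{p\ge0}\kappa^p\Pi^p .
$$

Hence $\tilde\Gamma_{uv}/\Gamma_{uu}$ is the probability that a walk started at $v$ visits $u$, when it survives each step with probability $\kappa$. Let $\rho$ be this probability for neighboring sites, and put

$$
g=\Gamma_{uu},\qquad r=\sqrt{2(1-\rho)} .
$$

The equation $(A\Gamma)_{uu}=1$ reads

$$
2dg(1-\kappa\rho)=1. \tag{6}
$$

Unless stated otherwise, $g,\rho,r$ are evaluated on the infinite lattice at $\varepsilon=0$, where $\kappa=2k/(1-2k)$. As $k$ goes from $0$ to $1/4$, $\rho$ increases strictly from $0$ to the return probability of simple random walk. We define $k_c$ by $\rho=1/2$. Thus $r<1$ exactly when $k>k_c$.

- For $\nu=1$, we have $g=(1-4k)^{-1/2}$ and $\rho=(g-1)/(g+1)$. Hence **$k_c=2/9$**.
- For $\nu=2$, we have $2dg=2\mathbf K(\kappa)/\pi$, where $\mathbf K$ is the complete elliptic integral of modulus $\kappa$. By Eq. (6), $k_c$ is determined by $(2-\kappa)\mathbf K(\kappa)=\pi$, which gives $k_c\approx0.248$.
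- For $\nu\ge3$, the expected number of visits to the origin is at most its three-dimensional value $1.516\ldots$ [10], by Jensen's inequality in the Fourier representation. The return probability is then below $1/2$, so $r>1$ for all $k$. We set $k_c=1/4$.

### C. Two lemmas

The first lemma identifies the dominant terms of Eq. (5).

**Lemma 1.** *Let $d\ge1/4$, and let $g,\rho,r$ be those of the finite lattice.*

*(i) The vectors $\pm e_u$ have $Q=g$. The vectors $\pm(e_u+e_v)$, with $u,v$ neighbors, have $Q=gr^2$. Every other nonzero integer vector has*

$$
Q/g\ge\min\{2(1-\kappa\rho),\,1+2(1-\rho)^2\}>\min\{1,r^2\}.
$$

*(ii) If $\sum_u n_u$ is odd, then $Q(n)\ge g$.*

*Proof.* Let $\tilde n$ be $n$ with its signs reversed on one sublattice, so that $Q(n)=\tilde n\cdot\tilde\Gamma\tilde n$. The hitting probabilities $h_{uv}=\tilde\Gamma_{uv}/g$ equal $\rho$ for neighbors and are at most $\kappa\rho$ for more distant sites. They also satisfy $h_{vv'}\ge h_{vu}h_{uv'}$.

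(i) The first two bounds on $h_{uv}$ settle the cases $|n|^2\le2$. If $|n|^2=3$ and the three signs of $\tilde n$ agree, then $Q\ge3g$. If the sign at $u$ differs from those at $v$ and $v'$, then

$$
Q/g=3-2h_{uv}-2h_{uv'}+2h_{vv'}\ge1+2(1-h_{uv})(1-h_{uv'})\ge 1+2(1-\rho)^2 .
$$

If $|n|^2\ge4$, then $Q\ge4/\alpha$, and Eq. (6) gives $Q/g\ge4(1-\kappa\rho)/(1+\kappa)\ge2(1-\kappa\rho)$.

(ii) The matrix $\tilde\Gamma^{-1}$ is the reduced Laplacian of the lattice with edge weights $k/\nu$, together with a root joined to each site with weight $2d-2k$. We use the all-minors matrix-tree theorem [11]. It expresses $\tilde\Gamma_{uv}$ as the total weight of the two-tree spanning forests in which $u$ and $v$ both lie in the rootless tree, divided by the total weight of the spanning trees. Hence $\tilde\Gamma=\sum_X\omega_X\mathbf 1_X\mathbf 1_X^{\mathsf T}$, summed over sets of sites, with $\omega_X\ge0$. Since $p^2\ge|p|$ for integers,

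$$
Q(n)=\sum_X\omega_X(\mathbf 1_X\cdot\tilde n)^2\ge\Big|\sum_X\omega_X\,\mathbf 1_X\cdot\tilde n\Big|=g\Big|\sum_u\tilde n_u\Big|\ge g. \qquad\blacksquare
$$

The second lemma reduces the problem to a lattice of moderate size. The letters $c,C$ denote positive constants that never depend on $S$.

**Lemma 2.** *Let $1/4\le d\le1$ and $|x|\le S+1$, and let $t$ exceed a constant depending on $\nu,k$. Then*

$$
|\psi_L(x)-\psi(x)|\le Ct^2e^{-cL}.
$$

*Each derivative of $\psi_L$ in $(x,d)$ is bounded by a power of $Lt$, uniformly in $S$.*

*Proof.* Write $y_u=s_u-x$ and $\tau=t/2d$. Given the other spins, $s_u$ has weights $e^{-(s-b)^2/2\tau}$ on $\{-S,\dots,S\}$, where

$$
b=x-\frac{\kappa}{2\nu}\sum_{v\sim u}y_v .
$$

Let $\bar b$ be the point of $[-S,S]$ nearest to $b$. The conditional moments satisfy $\langle|s_u-\bar b|^p\rangle\le C_p\tau^{p/2}$. For $|b|\le S$ this follows by comparing sums with integrals. For $|b|>S$ it follows from stochastic monotonicity in $b$.

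Since $|\bar b-x|\le|b-x|+1$, translation invariance gives $\|y_u\|_p\le C_p\sqrt t+\kappa\|y_u\|_p$. As $\kappa\le4k<1$, we obtain $\|y_u\|_p\le C_p\sqrt t$. The derivatives of $\psi_L$ are polynomials in $1/t$ and in the moments of $y$, which proves the last assertion.

Let $M(b)$ and $V(b)$ be the conditional mean and variance. Then $M'=V/\tau$. Moreover $|V'|\le C\sqrt\tau$, because $\tau V'$ is the third central moment. Increasing $b$ by one is equivalent to lowering the allowed interval by one and then adding one to the spin, so $M(b+1)\le M(b)+1$. Thus $\int_b^{b+1}V\le\tau$, and

$$
M'\le1+C\tau^{-1/2}.
$$

The conditional laws are stochastically ordered, so their Wasserstein distance is the difference of their means. For large $t$, Dobrushin's contraction condition [12] therefore holds with coefficient $q=\kappa(1+C\tau^{-1/2})<1$.

Now compare lattices of sides $L<L'$ on a common box of radius $L/2-1$. The stationary coupling of their heat-bath dynamics satisfies

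$$
\langle|s_u-s'_u|\rangle\le\frac q{2\nu}\sum_{v\sim u}\langle|s_v-s_v'|\rangle
$$

inside the box, with boundary values at most $C\sqrt t$. Near the center, the spins therefore differ with probability at most $C\sqrt t\,e^{-cL}$. By the moment bounds, the two values of $\langle y_uy_v\rangle$ for neighbors differ by at most $Ct^2e^{-cL}$.

These estimates also hold for all smaller couplings at the same $d$. Since $\partial_k\psi_L=\langle y_uy_v\rangle$, and $\psi_L$ does not depend on $L$ when $k=0$, integration in $k$ completes the proof. ∎

To pass from functions to their derivatives we use the interpolation inequality [13]

$$
\|E\|_{C^i}\le C\,\|E\|_\infty^{1-i/p}\,\|E\|_{C^p}^{i/p},\qquad i<p, \tag{7}
$$

valid on a fixed interval or rectangle. Apply it to $\psi_L-\psi_{2L}$ and sum over successive doublings of $L$. This shows that $\psi$ is smooth in the range of Lemma 2, and that each of its derivatives is bounded by a power of $t$.

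## III. GROUND STATES AND LOW TEMPERATURES

If $\bar s$ is the mean spin, then

$$
\mathcal H=\tfrac12(s-\bar s\mathbf 1)\cdot A(s-\bar s\mathbf 1)+N\varepsilon\bar s^2 .
$$

At $\varepsilon=0$ the ground states are therefore the $2S+1$ uniform configurations. The next lemma compares an equilibrium state with states centered on them. It holds at every temperature.

**Lemma 3.** *Let $m$ be an equilibrium magnetization.*

*(i) If $d<1/4$, then $\varepsilon_0(S^2-m^2)\le t\log(2S+1)$.*

*(ii) If $d\ge1/4$, put $\tau=t/(2d-2k)$. For every $z\in\{-S,\dots,S\}$,*

$$
\varepsilon(m^2-z^2)+2tb\sin^2\pi(m-S)\le t\,h(S-|z|), \tag{8}
$$

*where*

$$
b=\frac{e^{-4\pi^2\tau}}{[1+(2\pi\tau)^{-1/2}]^2},\qquad h(y)=4\sum_{p\ge1}e^{-(y+p)^2/4\tau}.
$$

*Proof.* Since $\varphi$ is convex with slope $m$ at $m$, we have $f(m)\ge\mu m-m^2/2-\varphi(\mu)$ for every $\mu$. For $d\ge1/4$, the choice $\mu=\alpha m$ gives

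$$
f(m)\ge\varepsilon m^2+\psi(m). \tag{9}
$$

(i) Lowering $d$ from $1/4$ increases $\varphi$ by at most $(\frac14-d)S^2$. Use the value of $\mu$ that corresponds to $d=1/4$, together with $\psi\ge-t\log(2S+1)$. This gives

$$
f(m)\ge-\varepsilon_0m^2-t\log(2S+1)-(\tfrac14-d)S^2 .
$$

The fully aligned configuration gives $f(m)\le\varepsilon S^2$, and (i) follows.

(ii) We first bound $\psi_L^\infty$ from below, by a product comparison in the spirit of Ref. [14]. The matrix $A/t-I/\tau$ is positive semidefinite. Let $\zeta$ be a centered Gaussian vector with this covariance. The unbounded-spin partition function equals $\mathbb E\prod_u\vartheta(x,\zeta_u)$, where

$$
\vartheta(x,\zeta)=\sum_{s\in S+\mathbb Z}e^{-(s-x)^2/2\tau+i\zeta(s-x)}
=\sqrt{2\pi\tau}\sum_{p\in\mathbb Z}e^{-\tau(\zeta-2\pi p)^2/2}e^{2\pi ip(S-x)} .
$$

Thus $\vartheta(x,\zeta)/\vartheta(S,\zeta)$ is the characteristic function of a probability distribution on $\mathbb Z$. The two consecutive integers enclosing $\zeta/2\pi$ have probabilities whose product is at least $b$. The squared modulus of the ratio is therefore at most $1-4b\sin^2\pi(x-S)$. It follows that

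$$
\psi_L(x)\ge\psi^\infty_L(x)\ge\psi^\infty_L(S)+2tb\sin^2\pi(x-S). \tag{10}
$$

For an upper bound, take $y\in\mathbb Z^N$ with weight $e^{-y\cdot Ay/2t}$. Completing the square and using the remark after Eq. (5) gives $\langle e^{\theta y_u}\rangle\le e^{\theta^2\tau/2}$. Hence $\Pr(y_u=p)\le e^{-p^2/2\tau}$.

Let $\hat y$ be obtained by moving each coordinate of $y$ to the nearest point of $[-(S-|z|),S-|z|]$. By Eq. (2), $\hat y\cdot A\hat y\le y\cdot Ay$. Since $y=\hat y+(y-\hat y)$, the entropy lost is at most the sum of the entropies of the variables $y_u-\hat y_u$. Each of these is at most $h(S-|z|)$. To see this, use $-\pi_p\log\pi_p\le\sqrt{\pi_p}$ for the probabilities of the nonzero values, and $-\pi_0\log\pi_0\le1-\pi_0$.

Use the law of $z\mathbf 1+\hat y$ in the Gibbs variational principle for $\mathcal H$. Because $\langle\hat y\rangle=0$, the free energy per spin is at most

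$$
\varepsilon z^2+\psi_L^\infty(S)+t\,h(S-|z|).
$$

Combine this with Eqs. (9) and (10), and let $L\to\infty$. ∎

## IV. PHASE DIAGRAMS AT FINITE TEMPERATURES

### A. Results

Fix $\nu$, a coupling $k\in[0,1/4)$ with $k\ne k_c$, any constant $\Lambda\ge10/\varepsilon_0$, and a small $\delta>0$. To a magnetization level at distance $\ell$ below $S$ we associate

$$
t_1=\frac{\ell}{2\pi g},\qquad t_2=\frac{t_1}{r},\qquad \Delta=B\log\ell ,
$$

where $B$ is a constant. Both temperatures lie between $\ell/\Lambda$ and $\Lambda\ell$. For the chain,

$$
t_1=\frac{\ell\sqrt{1-4k}}{2\pi},\qquad t_2=\frac{\ell}{4\pi}\sqrt{1-4k+\sqrt{1-4k}} .
$$

A *jump* on an isotherm is a value of $d$ together with two distinct equilibrium magnetizations at that point. For $j\in S+\mathbb Z$, the jump belongs to *cell $j$* if the average of the two magnetizations lies in $(j,j+1)$. We say that a phase has level $z$ if its magnetization is within $\delta$ of $z$.

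**Theorem 1.** *There are constants $\ell_0$ and $B$, depending only on $\nu,k,\Lambda,\delta$, with the following property. Let $S$ be any spin, let $j\in S+\mathbb Z$ satisfy $\ell_0\le j\le S-\ell_0$, and put $\ell=S-j$. Let $d$ range over all real numbers.*

*(a) For $0<t\le\ell/\Lambda$, every equilibrium magnetization in $[j,j+1]$ has level $j$ or $j+1$.*

*(b) For $\ell/\Lambda\le t\le t_1-\Delta$, cell $j$ has exactly one jump. It joins the levels $j$ and $j+1$.*

*(c) If $k<k_c$, cell $j$ has at most one jump at every $t\in[\ell/\Lambda,\Lambda\ell]$. It has none for $t_1+\Delta\le t\le\Lambda\ell$.*

*(d) If $k>k_c$, the levels $j$, $j+\frac12$ and $j+1$ coexist at a triple point whose temperature is within $\Delta$ of $t_1$. For $t_1+\Delta\le t\le t_2-\Delta$, cell $j$ has exactly two jumps, which enclose a phase of level $j+\frac12$. It has none for $t_2+\Delta\le t\le\Lambda\ell$.*

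Thus, below $k_c$ the frontier ends at $t_1+O(\log\ell)$ without branching. Above $k_c$ it forks at that temperature, and both branches end at $t_2+O(\log\ell)$.

The next theorem extends the existence of the new phases down to zero magnetization, and describes the paramagnetic frontier.

**Theorem 2.** *The constants can be chosen so that the following also holds.*

*(a) Let $k>k_c$, let $z\in\frac12\mathbb Z$ satisfy $0\le z\le S-\ell_0$, and put $\ell=S-z$. Every isotherm with $t_1+\Delta\le t\le t_2-\Delta$ contains an open interval of $d$ occupied by a single phase of level $z$. A jump joins it to the level $z+\frac12$.*

*(b) Let $\ell=S\ge\ell_0$. Every isotherm with $\max(t_1,t_2)+\Delta\le t\le\Lambda S$ crosses a second-order frontier. There is a value $d_c$ such that $m=0$ just above $d_c$, while $m$ is asymptotically proportional to $(d_c-d)^{1/2}$ just below it.*

For $2/9<k<1/4$ the chain therefore has at least $2S-O(1)$ ferromagnetic phases, of which $S-O(1)$ are new. Part (b) shows that the loss of the second-order frontier at fixed $k$, seen in Refs. [5,6], does not persist at large spin.

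### B. Expansion of the free energy

Fix a reference level $m_0\ge0$, put $\ell=S-m_0$, and assume $\ell/\Lambda\le t\le\Lambda\ell$. The *window* is the interval $|x-m_0|\le R$, where $R$ is a constant as large as needed. The symbol $o(1)$ refers to $\ell\to\infty$, uniformly in all other variables. When $m_0$ is the level $j$ of Theorem 1, it refers to $\min(\ell,j)\to\infty$.

Define

$$
a_1=e^{-2\pi^2gt},\qquad a_2=e^{-2\pi^2gr^2t},\qquad 
w(x)=\sum_{p\ge1}\frac{e^{-(S+p-x)^2/2gt}}{\sqrt{2\pi gt}},
$$

$$
w_0=w(m_0),\qquad \lambda=\frac{\ell}{gt},\qquad U(x)=2e^{-\lambda m_0}\cosh\lambda x .
$$

The amplitudes $a_1$ and $a_2$ measure the discreteness of a single spin and of the sum of two neighboring spins. The function $w$ measures the effect of the bound $s_u\le S$. The parameter $\lambda$ stays in a compact subset of $(0,\infty)$.

Since $\log w_0=-\ell^2/2gt+O(\log\ell)$,

$$
\log\frac{a_1}{w_0}=2\pi^2g\,\frac{t_1^2-t^2}{t}+O(\log\ell),\qquad
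\log\frac{a_2}{w_0}=2\pi^2gr^2\,\frac{t_2^2-t^2}{t}+O(\log\ell). \tag{11}
$$

For large $B$, the ratio $a_i/w_0$ therefore exceeds any prescribed power of $\ell$ when $t\le t_i-\Delta$. The same holds for $w_0/a_i$ when $t\ge t_i+\Delta$.

**Proposition 4.** *For $|\varepsilon|\le\ell^{-2}$ and large $\ell$, one can write $\psi/t=c_\varepsilon+P+W$, where $c_\varepsilon$ does not depend on $x$ and the following holds.*

*(i) $P$ is even, $1$-periodic, nonnegative, and zero on $S+\mathbb Z$. In the $C^4$ norm,*

$$
P(x)=2a_1[1-\cos2\pi(x-S)]+2\nu a_2[1-\cos4\pi x]+o(a_1+a_2). \tag{12}
$$

*Moreover,*

$$
3a_1\le P(S+\tfrac12)\le\ell^Ca_1. \tag{13}
$$

*(ii) In the $C^4$ norm on the window, $W=w_0[U+o(1)]$. For $|x|\le S+1$ we have $W\ge-e^{-c\ell^2}$. For $m_0-1\le x\le S+1$ we have*

$$
W(x)\ge c\,w_0\,e^{c(x-m_0)}. \tag{14}
$$

*(iii) On the window, any fixed derivative of $\psi$ in $(x,\varepsilon)$ that contains at least one $\partial_x$ is $O(e^{-c\ell})$.*

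*Proof.* Take $L=2\lceil\ell^2\rceil$, so that $N$ is polynomial in $\ell$. Set

$$
c_\varepsilon=\frac{\psi_L^\infty(S)}t,\qquad P=\frac1N\log\frac{\Theta(S)}{\Theta(x)},\qquad W=\frac{\psi-\psi_L^\infty}{t}.
$$

The values of $g$ and $\rho$ on this lattice, at the given $\varepsilon$, differ from their reference values by $O(\ell^{-2})$. This changes $a_1$, $a_2$ and $w_0$ only by factors $1+O(1/\ell)$. We use the finite-lattice values during the proof.

(i) The symmetry and sign properties follow from Eq. (5). Since $Q(n)\ge|n|^2/\alpha$, we have $\sum_ne^{-2\pi^2Q(n)\log N}\le2$. Writing $t=(t-\log N)+\log N$ then gives, for any $Q_*$,

$$
\sum_{Q(n)\ge Q_*}e^{-2\pi^2tQ(n)}\le2N^{2\pi^2Q_*}e^{-2\pi^2tQ_*}. \tag{15}
$$

In particular $\Theta=1+O(e^{-c\ell})$, so

$$
P(x)=\frac{1+O(e^{-c\ell})}N\sum_ne^{-2\pi^2tQ(n)}\Big(1-\cos\Big[2\pi(x-S)\sum_un_u\Big]\Big).
$$

There are $2N$ vectors $\pm e_u$ and $2\nu N$ vectors $\pm(e_u+e_v)$ with $u,v$ neighbors. Lemma 1(i) and Eq. (15) give Eq. (12) in the supremum norm, with error $(a_1+a_2)O(e^{-c\ell})$.

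All derivatives are polynomially bounded, and $a_1+a_2\ge e^{-C\ell}$. Thus Eq. (7), with $p$ large, gives the same error in $C^4$ with a smaller $c$.

At $x=S+\frac12$, only vectors with odd sum contribute. The vectors $\pm e_u$ give the lower bound in Eq. (13). Lemma 1(ii) and Eq. (15) give the upper bound.

(ii) Let $\Pr$ denote the unbounded-spin measure centered at $x$. By Lemma 2,

$$
W(x)=-\frac1N\log\Pr\big(|s_u|\le S\text{ for all }u\big)+O(e^{-c\ell^2}). \tag{16}
$$

This gives the first lower bound on $W$.

Fix one or two spins and apply Poisson summation to the others. Every principal submatrix of $A$ has norm at most $\alpha$, so the resulting dual sums are $1+O(e^{-c\ell})$. Hence the one-site and two-site probabilities equal the corresponding Gaussian densities, with covariance $t\Gamma$, up to factors $1+O(e^{-c\ell})$. In particular,

$$
\Pr(|s_u|>S)=[w(x)+w(-x)]\,[1+O(e^{-c\ell})].
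$$

Suppose that $|x|\le S-\ell/2$, and put $Y=S+1-|x|$. Any two distinct sites have Gaussian correlation of modulus at most $\rho<1$. Therefore

$$
\Pr(|s_u|>S,\ |s_v|>S)\le Ce^{-Y^2/[gt(1+\rho)]}\le e^{-c\ell}\,[w(x)+w(-x)] .
$$

The first two Bonferroni inequalities now give

$$
W(x)=[w(x)+w(-x)]\,[1+O(e^{-c\ell})]+O(e^{-c\ell^2}). \tag{17}
$$

On the window, Eq. (7) extends this estimate to four derivatives. Direct expansion gives $w(x)=w_0[e^{\lambda(x-m_0)}+o(1)]$ and $w(-x)=w_0[e^{-\lambda(x+m_0)}+o(1)]$ in $C^4$. This proves the formula for $W$.

For $x\le S-\ell/2$ we have $(\log w)'\ge\lambda/2$, so Eq. (17) implies Eq. (14) in that range. For $S-\ell/2\le x\le S+1$, Eq. (16) gives

$$
W(x)\ge \frac{w(S-\ell/2)}{3N}\ge w_0e^{c\ell}.
$$

This proves Eq. (14) in the remaining range.

(iii) By (i) and (ii), $\psi(x,\varepsilon)-\psi(m_0,\varepsilon)=O(e^{-c\ell})$ on the window. Apply Eq. (7) in the variables $(x,\ell^2\varepsilon)$. ∎

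### C. Location of the global minima

For $d\ge1/4$, define a rescaled anisotropy $\xi$ by

$$
\frac{\varepsilon\alpha}{t}=-\frac{\xi w_0}{1+m_0}.
$$

If $\xi$ is bounded, then $|\varepsilon|S=O(e^{-c\ell})$, because $S\le(1+m_0)(1+\ell)$. Proposition 4 then applies, and the difference between $x$ and $m=\alpha x$ is exponentially small. The function to be minimized is

$$
G(x)=\frac{F(x)}t-c_\varepsilon=-\frac{\xi w_0x^2}{1+m_0}+P(x)+W(x). \tag{18}
$$

**Lemma 5.** *(i) Let $0<\xi_-<\xi_+$. There is a constant $R$ such that, for large $\ell$ and $\xi\in[\xi_-,\xi_+]$, all nonnegative minimizers of $G$ lie in the window. If $m_0=0$, one may take $\xi_-=0$.*

*(ii) Let $m_0=j$ be as in Theorem 1. There are constants $0<\xi_-<\xi_+$ such that every jump in cell $j$ has $d\ge1/4$ and $\xi\in[\xi_-,\xi_+]$.*

*Proof.* (i) Minimizers satisfy $x\le S+1$. Choose $z\in S+\mathbb Z$ with $m_0\le z<m_0+1$. Then $P(z)=0$ and $W(z)\le Cw_0$.

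For $x\ge m_0+R$, Eq. (14) gives

$$
G(x)-G(z)\ge w_0\big[ce^{c(x-m_0)}-C-\xi_+(2+x-m_0)^2\big].
$$

For $0\le x\le m_0-R$,

$$
G(x)-G(z)\ge w_0\,[\xi_-R/2-C].
$$

Both bounds are positive for large $R$. The second range is empty if $m_0=0$.

(ii) The jump has equilibrium magnetizations $m<j+1$ and $m'>j$. Since $S^2-m^2\ge(\ell-1)S$ and $t\le\Lambda\ell$, Lemma 3(i) excludes $d<1/4$ when $\ell_0$ is large.

If $\varepsilon<0$, apply Eq. (8) to $m$ with $z=j+2$. If $\varepsilon\ge0$, apply it to $m'$ with $z=j-1$. In both cases $\tau\le C\ell$, so $|\varepsilon|j\le e^{-c\ell}$. Thus Proposition 4 applies, and the corresponding minimizers satisfy $x\le j+\frac32$ and $j-\frac12\le x'\le S+1$.

The inequality $G(x)\le G(j+2)$ gives $\xi\le C$. For a fixed integer $p\ge1$, the inequality $G(x')\le G(j-p)$ gives

$$
\xi\,\frac{x'^2-(j-p)^2}{1+j}\ge ce^{c(x'-j)}-2e^{-\lambda p}.
$$

Choose $p$ so that the right side is at least half of its first term. The fraction on the left is positive and at most $C(p+2+x'-j)^2$. Hence $\xi\ge c$. ∎

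We shall also use the following consequence of Proposition 4(iii), valid on the window:

$$
\partial_\varepsilon\partial_xF=2x(1+4\varepsilon)+O(e^{-c\ell}). \tag{19}
$$

### D. Proof of the theorems

**Low temperatures.** Let $t\le\ell/\Lambda$ and $m\in[j,j+1]$. Lemma 3(i) again excludes $d<1/4$. In Eq. (8) take $z=j$ if $\varepsilon\ge0$, and $z=j+1$ otherwise, so that the first term is nonnegative. Here $\tau\le\ell/20$, so

$$
\sin^2\pi(m-S)\le C(1+\tau^{-1})\,e^{4\pi^2\tau-\ell^2/4\tau}\le Ce^{-\ell}.
$$

This proves Theorem 1(a).

In the rest of the proof, Lemma 5 allows us to keep $\xi$ in a fixed bounded interval and $x$ in the window. We enlarge both whenever necessary.

**Separated wells.** Suppose that $t\le\max(t_1,t_2)-\Delta$. By Eq. (11), $a=a_1+a_2$ satisfies $a/w_0\to\infty$. Put $\mathcal L=S+\mathbb Z$ if $k<k_c$, and $\mathcal L=\frac12\mathbb Z$ if $k>k_c$.

By Eq. (12), $P''\ge ca$ within distance $1/10$ of $\mathcal L$, and $P\ge ca$ elsewhere. Also, $P$ is symmetric about each point of $\mathcal L$, and it is $o(a)$ there. The first two derivatives of $G-P$ are $O(w_0)$.

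Consequently $G$ has exactly one local minimum within $1/10$ of each $z\in\mathcal L$, located at $z+o(1)$. Every global minimum is one of these wells. The value of $G$ at the well is

$$
E(z)=P(z)+w_0\Big[U(z)-\frac{\xi z^2}{1+m_0}+o(1)\Big]. \tag{20}
$$

Call a well *active* according to the following rule.

- If $t\le t_1-\Delta$, the active wells are those in $S+\mathbb Z$, where $P=0$. By Eqs. (11) and (13), $P(S+\frac12)/w_0\to\infty$, so no other well can be a global minimum.
- If $k>k_c$ and $t_1+\Delta\le t\le t_2-\Delta$, all wells in $\frac12\mathbb Z$ are active. The same equations give $P(S+\frac12)=o(w_0)$.

In either case $P(z)$ can be dropped from Eq. (20) for active wells. For consecutive active wells $0\le z<z^+$, put

$$
\xi(z)=(1+m_0)\,\frac{U(z^+)-U(z)}{(z^+)^2-z^2}.
$$

The function $\cosh\lambda z$ is increasing and strictly convex in $z^2$, so these numbers are positive and strictly increasing in $z$. As $m_0\to\infty$, they approach half the chord slopes of $e^{\lambda(z-m_0)}$, which have the same properties. By compactness, they are bounded on the window, and both they and their successive differences are bounded away from zero, uniformly in $m_0$ and $\lambda$.

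As $\xi$ increases, the global minimum therefore visits the active wells in order. It passes from $z$ to $z^+$ at $\xi=\xi(z)+o(1)$. By Eq. (19), $E(z^+)-E(z)$ is strictly increasing in $\varepsilon$, so this passage occurs at a single value of $d$.

Taking $m_0=j$ proves Theorem 1(b) and the count of two jumps in Theorem 1(d). Taking $m_0=z$ proves Theorem 2(a).

**The triple point.** Let $k>k_c$ and $|t-t_1|\le\Delta$. Equation (20) holds throughout this range. At each $t$ there is a unique anisotropy at which $E(j)=E(j+1)$, and it depends continuously on $t$.

Along this curve, all wells outside $[j,j+1]$ are higher, by the strict convexity just used and because $P\ge0$. The difference $E(j+\frac12)-E(j)$ is positive at $t_1-\Delta$ and negative at $t_1+\Delta$. It therefore vanishes at an intermediate temperature, where the three phases coexist.

**The ends of the frontiers.** Suppose that $t\ge\max(t_1,t_2)+\Delta$. Then $P=o(w_0)$ in $C^4$. For $m_0=j$,

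$$
G''=w_0\Big[\lambda^2U-\frac{2\xi}{1+j}+o(1)\Big]>0
$$

on the window. The minimizer is unique, so there is no jump. This proves the last assertions of Theorem 1(c) and (d).

**Absence of branches for $k<k_c$.** Take $m_0=j$ and any $t\in[\ell/\Lambda,\Lambda\ell]$. Now $a_2=o(a_1)$.

The function $G-P$ is strictly convex on the window. It lies below $G$ and agrees with $G$ on $S+\mathbb Z$. Hence no point of $S+\mathbb Z$ lies strictly between two global minimizers. The two minimizers of any jump therefore lie in one closed unit interval with endpoints in $S+\mathbb Z$.

By Eq. (19), the equation $\partial_xF=0$ has a unique solution $\varepsilon=\varepsilon(x)$ with $|\varepsilon|\le\ell^{-2}$. It can be written as

$$
\varepsilon\Big[\alpha+\frac1{2x}\int_0^1\psi_{x\varepsilon}(x,\theta\varepsilon)\,d\theta\Big]=-\frac{\psi_x(x,0)}{2x}.
$$

By Proposition 4(iii), the bracket is $1+o(1)$, its $x$-derivatives are $o(1)$, and its derivatives involving $\varepsilon$ are bounded. Put $y=x-j$ and $\omega=w_0/(w_0+a_1)$. Implicit differentiation and Proposition 4 give, in $C^2[0,1]$,

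$$
-\frac{2j\,e^{-\lambda y}}{t(w_0+a_1)}\,\varepsilon'(j+y)
=\omega\lambda^2+8\pi^2(1-\omega)\,e^{-\lambda y}\cos2\pi y+o(1). \tag{21}
$$

On $[0,1]$, the function $e^{-\lambda y}\cos2\pi y$ is positive outside $[\frac14,\frac34]$. Inside that interval it has a single critical point, which is a nondegenerate minimum. For every $\omega\in[0,1]$, the main term of Eq. (21) thus has at most two zeros counted with multiplicity, all in $[\frac14,\frac34]$.

By compactness and Rolle's theorem, $\varepsilon'$ has at most two zeros in $[j,j+1]$ when $\ell_0$ is large. These zeros stay away from the endpoints. The same holds in the neighboring unit intervals.

Two minimizers $x<x'$ have a local maximum between them. The function $\varepsilon(\cdot)$ takes the same value at all three points, so $\varepsilon'$ has two zeros in $(x,x')$. In particular, the midpoint of a jump stays away from $S+\mathbb Z$, and the jump belongs to the cell given by its unit interval.

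By Eq. (19), global minimizers are nonincreasing in $\varepsilon$. Jumps at different values of $d$ therefore span disjoint open intervals. Two such jumps in one cell would require four zeros of $\varepsilon'$, and so would three coexisting minimizers. This proves Theorem 1(c).

**The second-order frontier.** Take $m_0=0$ and $t\ge\max(t_1,t_2)+\Delta$. On the window $G$ is even, and

$$
G''''=w_0\,[2\lambda^4\cosh\lambda x+o(1)]>0 .
$$

Hence $G'(x)/x$ is strictly increasing for $x>0$. For $0\le\xi\le2\lambda^2$, Lemma 5(i) then shows that the nonnegative global minimizer is unique. It is zero exactly when $G''(0)\ge0$.

We have $G''(0)=2w_0[\lambda^2-\xi+o(1)]$, and $\partial_\varepsilon F''(0)=2+o(1)$ by Proposition 4(iii). So $G''(0)$ changes sign once, transversally, at $\xi=\lambda^2+o(1)$. Since $G''''(0)>0$, the magnetization vanishes there with exponent $1/2$. This proves Theorem 2(b). ∎

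### E. Range of validity

The constant $\ell_0$ is independent of $S$, but we have not made it explicit. The theorems do not cover $k=k_c$, the levels within $\ell_0$ of saturation, or temperatures much larger than $\ell$. In particular, they do not certify the numerical diagrams of Refs. [5,6] at those small spins. The branches seen there below $2/9$, at $k\approx0.19$ for $S=3/2$ and at $k=0.20$ for $S=5/2$, belong to the cell next to saturation. Theorem 1 shows that, in the temperature range considered, such early branches are confined to a bounded number of cells, however large $S$ is.
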